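\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Lt}{\widetilde{\mathcal{L}}_E}
\newcommand{\Rt}{\widetilde{\mathcal{R}}_E}
\newcommand{\Ht}{\widetilde{\mathcal{H}}_E}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\DeclareMathOperator{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\id}{id}

\title{Simple and Projective Modules of EI-Ehresmann Semigroups: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margolis and Stein described the simple modules of a finite right restriction EI-Ehresmann semigroup over any field, and its indecomposable projective modules in good characteristic. We give a short proof of both descriptions which takes place inside the semigroup algebra and uses only basic facts on idempotents and projective modules. For projective modules the proof gives more: it works over every field and does not need the restriction identity. We also exhibit an EI-Ehresmann semigroup with ten elements whose algebra is not isomorphic to the algebra of its category.
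\end{abstract}

\section{Introduction}

In an Ehresmann semigroup $S$, every element $s$ has a least left identity $s^{+}$ and a least right identity $s^{\ast}$ in a distinguished semilattice $E$ of idempotents. One can view $s$ as a morphism from $s^{\ast}$ to $s^{+}$ in a category $\mathcal{C}$, and $S$ is called \emph{EI-Ehresmann} when the endomorphism monoids of $\mathcal{C}$ are groups. Inverse semigroups and the monoid of all partial functions on a finite set are examples. They also satisfy the \emph{right restriction} identity $ea=a(ea)^{\ast}$ for $e\in E$.

Let $S$ be a finite right restriction EI-Ehresmann semigroup and let $\Bbbk$ be a field. Write $G_{e}$ for the maximal subgroup at $e\in E$ and $\Lt(e)$ for the set of all $s$ with $s^{\ast}=e$. Margolis and Stein \cite[Theorems 4.3 and 6.9]{MS} proved that, as $V$ runs over the simple modules of the groups $G_e$, the modules
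\[
\Bbbk\Lc(e)\otimes_{\Bbbk G_{e}}V\qquad\text{and}\qquad\Bbbk\Lt(e)\otimes_{\Bbbk G_{e}}V
\]
are respectively the simple and the indecomposable projective $\Bbbk S$-modules. The second statement assumes that the orders of the subgroups of $S$ are invertible in $\Bbbk$. Their proof of the first statement combines an analysis of sandwich matrices with the Clifford-Munn-Ponizovskii theorem. For the second they use Stein's isomorphism $\Bbbk S\simeq\Bbbk\mathcal{C}$ \cite{Stein2017,Stein2018}, transport modules along it, and apply the description of the primitive idempotents of an EI-category algebra \cite{Luck,Webb}. Stein later extended the projectivity of $\Bbbk\Lt(e)$ to certain reduced $E$-Fountain semigroups \cite{SteinII}, under an identity which for Ehresmann semigroups is again the restriction identity. A related construction for right Fountain monoids, with $E$ replaced by the set of all idempotents, is due to Margolis and Steinberg \cite{MSb}.

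The proof given here needs none of these tools. In Section~\ref{sec:simple} we show that $\Bbbk\Lc(e)\otimes V$ is simple by applying the element $\prod_{x\in\Lc(e)}(1-x^{+})$ to a submodule. In Section~\ref{sec:projective} we consider the idempotent $\eta=e\prod_{f<e}(1-f)$ and check in a few lines that
\[
\Bbbk S\eta\simeq\Bbbk\Lt(e),\qquad\eta\,\Bbbk S\,\eta\simeq\Bbbk G_{e}.
\]
This yields the indecomposable projective modules of every finite EI-Ehresmann semigroup over every field. The full result of Margolis and Stein, including the lists without isomorphic copies, is Theorem~\ref{thm:main}. The appendix shows that $\Bbbk S\simeq\Bbbk\mathcal{C}$ can fail in this generality, which rules out a possibility raised at the end of \cite{MS}.

Several of the ingredients are known. The elements $\eta$ are Solomon's idempotents of $\Bbbk E$ \cite{Solomon}, written as products. In the restriction case they correspond to the identity morphisms under Stein's isomorphism; our point is that the rest of that isomorphism is not needed. Building primitive idempotents from those of the maximal subgroups in this way has been done for left regular bands of groups \cite{BBS,SteinbergII}. Studying a module $N$ through $eN$ is the method of \cite{GMS}. Lemma~\ref{lem:regular} is part of \cite[Lemma 3.7]{MS}, and we give it a direct proof.

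\section{Preliminaries}

\subsection{Semigroups}

Throughout, $S$ is a finite semigroup, $\Bbbk$ is a field and $A=\Bbbk S$. Green's relations are denoted by $\Lc$, $\Rc$ and $\Jc$. For an idempotent $e$, the maximal subgroup $G_{e}$ is the group of units of $eSe$. We have
\begin{equation}\label{eq:stable}
s\in eSe\ \text{ and }\ e\in SsS\quad\implies\quad s\in G_{e}.
\end{equation}
Indeed, we can write $e=asb$ with $a,b\in eSe$, and in a finite monoid every factor of the identity is a unit.

The $\Lc$-class of $e$ is $\Lc(e)=\{x\in Se\mid e\in Sx\}$. Its elements are regular, since $yx=e$ gives $xyx=x$. Both $\Lc(e)$ and $Se\setminus\Lc(e)$ are stable under right multiplication by $G_{e}$, and the latter is a (possibly empty) left ideal. So we have an $A$-$\Bbbk G_{e}$ bimodule
\[
\Bbbk\Lc(e)=Ae/\Bbbk[Se\setminus\Lc(e)]
\]
with basis $\Lc(e)$.

\subsection{Ehresmann semigroups}

Let $E\subseteq S$ be a commutative subsemigroup of idempotents, ordered by $f\leq e\iff fe=f$. Its elements are called \emph{projections}. The semigroup $S$ is \emph{Ehresmann} if every $s\in S$ has a least left identity $s^{+}$ and a least right identity $s^{\ast}$ in $E$, and
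\[
(st)^{\ast}=(s^{\ast}t)^{\ast},\qquad(st)^{+}=(st^{+})^{+}
\]
for all $s,t\in S$. It is \emph{right restriction} if also $es=s(es)^{\ast}$ for all $e\in E$ and $s\in S$. For $e\in E$ put
\[
\Lt(e)=\{s\mid s^{\ast}=e\},\qquad\Rt(e)=\{s\mid s^{+}=e\},\qquad\Ht(e)=\Lt(e)\cap\Rt(e).
\]
We call $S$ \emph{EI-Ehresmann} if every $\Ht(e)$ is a group, necessarily with identity $e$. Note that $G_e\subseteq\Lc(e)\subseteq\Lt(e)$: if $x\in Se$ and $yx=e$, then $x^{\ast}\leq e$ and $ex^{\ast}=yxx^{\ast}=e$.

The algebra of an Ehresmann semigroup is unital. To see this, adjoin a formal unit and form $\prod_{f\in E}(1-f)$. The factors commute and include $1-s^{+}$ and $1-s^{\ast}$, so the product annihilates every $s\in S$ on both sides. Hence $1-\prod_{f\in E}(1-f)$, which lies in $\Bbbk E$, is a unit element of $A$. From now on $1$ denotes this element.

\subsection{Algebras and representations}

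Modules are finite dimensional left modules, and $\Irr B$ is a set of representatives of the simple modules of a finite dimensional unital algebra $B$. We use the following textbook facts \cite[Chapter I]{ASS}. A nonzero idempotent $p\in B$ is \emph{primitive} if $0$ and $p$ are the only idempotents of $pBp$. The unit element is a sum of primitive idempotents. Up to isomorphism, the indecomposable projective modules are the modules $Bp$ with $p$ primitive. Each has a unique simple quotient, and this gives a bijection between the isomorphism classes of indecomposable projective modules and those of simple modules. The one corresponding to $V\in\Irr B$ is its \emph{projective cover} $\widehat{V}$.

All tensor products below are over the relevant group algebra $\Bbbk G_{e}$.

\section{Simple modules of right restriction EI-Ehresmann semigroups}\label{sec:simple}

In this section $S$ is right restriction and EI-Ehresmann. The restriction identity is used only in the next lemma.

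\begin{lem}\label{lem:regular}
If $x\in S$ is regular, then $x^{+}\in xS$. Hence $x\mathrel{\Rc}x^{+}$, and every regular $\Jc$-class contains a projection.
\end{lem}

\begin{proof}
Let $xyx=x$ and put $u=xyx^{+}$. Then $ux=x$, so $u^{2}=u$. Since $u\in xS$ and $x\in uS$, the elements $u$ and $x$ have the same left identities, so $u^{+}=x^{+}$. From $ux^{+}=u$ we get $u^{\ast}\leq x^{+}$, and from
\[
u^{\ast}x=x(u^{\ast}x)^{\ast}=x(ux)^{\ast}=xx^{\ast}=x
\]
we get $x^{+}\leq u^{\ast}$. Thus $u$ is an idempotent of the group $\Ht(x^{+})$, and so $x^{+}=u\in xS$.
\end{proof}

\begin{thm}\label{thm:simple}
Let $e\in S$ be an idempotent and let $V\in\Irr\Bbbk G_{e}$. Then $N=\Bbbk\Lc(e)\otimes V$ is a simple $A$-module, and $eN\simeq V$ as $\Bbbk G_{e}$-modules.
\end{thm}

\begin{proof}
By \eqref{eq:stable} we have $eSe\cap\Lc(e)=G_{e}$. Therefore $e\,\Bbbk\Lc(e)=\Bbbk G_{e}$ and $eN=e\otimes V\simeq V$. This subspace generates $N$, because $x\otimes v=x(e\otimes v)$.

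Let $U$ be a proper submodule of $N$. Then $eU$ is a proper submodule of the simple $\Bbbk G_{e}$-module $eN$, so $eU=0$. For $x\in\Lc(e)$, Lemma~\ref{lem:regular} gives $x^{+}\in xS\subseteq SeS$, so $x^{+}U=0$. Hence
\[
\pi=\prod_{x\in\Lc(e)}(1-x^{+})
\]
acts on $U$ as the identity. But the factors of $\pi$ commute, so $\pi x=0$ for every $x\in\Lc(e)$, and $\pi N=0$. Thus $U=0$.
\end{proof}

\section{Projective modules of EI-Ehresmann semigroups}\label{sec:projective}

Now let $S$ be any finite EI-Ehresmann semigroup and fix $e\in E$. The set $Se$ is the disjoint union of $\Lt(e)$ and $\{s\mid s^{\ast}<e\}$. The second set spans the left ideal $K=\sum_{f<e}Af$, where $f$ ranges over projections. The group $G_{e}$ permutes $Se$ by right multiplication. It preserves $\Lt(e)$, since $s^{\ast}=e$ gives $(sg)^{\ast}=(eg)^{\ast}=e$, and so it also preserves the complement. Therefore $KG_{e}\subseteq K$, and
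\[
\Bbbk\Lt(e)=Ae/K
\]
is an $A$-$\Bbbk G_{e}$ bimodule with basis $\Lt(e)$. This is the bimodule of \cite[Section 5]{MS}. Define
\[
\eta=e\prod_{f<e}(1-f).
\]
As a product of commuting idempotents, $\eta$ is an idempotent. It satisfies $e\eta=\eta e=\eta$ and $f\eta=\eta f=0$ for $f<e$. Expanding the product shows that $e-\eta\in K$.

\begin{lem}\label{lem:key}
Right multiplication by $\eta$ induces
\begin{enumerate}
\item an isomorphism of $A$-modules $\Bbbk\Lt(e)\to A\eta$;
\item an isomorphism of algebras $\Bbbk G_{e}\to\eta A\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $a\mapsto a\eta$ sends $Ae$ onto $A\eta$, and $K\eta=0$. Conversely, if $a\in Ae$ and $a\eta=0$, then $a=a(e-\eta)\in K$.

(2) For $g\in G_{e}$ we have $(e-\eta)g\in K$. Multiplying on the right by $\eta$ gives $g\eta=\eta g\eta$. So $g\mapsto g\eta$ defines an algebra homomorphism $\Bbbk G_{e}\to\eta A\eta$, which is injective by (1). The algebra $\eta A\eta$ is spanned by the elements $\eta s\eta$ with $s\in eSe$. If such an $s$ is not in $G_{e}$, then it is not in the group $\Ht(e)$, so $s^{+}<e$ or $s^{\ast}<e$. In either case $\eta s\eta=\eta s^{+}ss^{\ast}\eta=0$. Hence the homomorphism is onto.
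\end{proof}

\begin{thm}\label{thm:projective}
Let $S$ be a finite EI-Ehresmann semigroup and let $\Bbbk$ be any field. For $e\in E$ and $V\in\Irr\Bbbk G_{e}$, the module $\Bbbk\Lt(e)\otimes\widehat{V}$ is an indecomposable projective $A$-module. Every indecomposable projective $A$-module is isomorphic to one of these, and it suffices to take one projection $e$ from each $\Jc$-class that meets $E$.
\end{thm}

\begin{proof}
Write $\widehat{V}\simeq\Bbbk G_{e}p$ with $p$ a primitive idempotent of $\Bbbk G_e$. By Lemma~\ref{lem:key}(2), $q=p\eta$ is a primitive idempotent of $\eta A\eta$. It is also primitive in $A$, because $qAq=q(\eta A\eta)q$. By Lemma~\ref{lem:key}(1),
\[
\Bbbk\Lt(e)\otimes\widehat{V}\simeq\Bbbk\Lt(e)p\simeq Ap\eta=Aq,
\]
which proves the first claim.

For the second, it is enough to show that every simple module $M$ is a quotient of such a module $Aq$. Since $1\in\Bbbk E$, there is a projection $e$ with $eM\neq0$. Choose one with $SeS$ minimal. Both conditions depend only on the $\Jc$-class of $e$, so we may take $e$ to be the given representative. If $f<e$, then $f\in eSe\setminus G_e$, so $SfS\subsetneq SeS$ by \eqref{eq:stable}, and hence $fM=0$. It follows that $\eta$ and $e$ act on $M$ in the same way. Now $e$ is a sum of primitive idempotents of $\Bbbk G_{e}$, so one of them, say $p$, satisfies $pM\neq0$. For $q=p\eta$ we get $qM=pM\neq0$. If $qm\neq0$, then $a\mapsto am$ maps $Aq$ onto $M$.
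\end{proof}

\paragraph{Complete lists without isomorphic copies}

We can now state and prove the result of Margolis and Stein, with no assumption on the field.

\begin{thm}\label{thm:main}
Let $S$ be a finite right restriction EI-Ehresmann semigroup and let $\Bbbk$ be a field. Let $(e,V)$ range over the pairs in which $e$ belongs to a fixed set of projections, one from each regular $\Jc$-class, and $V\in\Irr\Bbbk G_{e}$.
\begin{enumerate}
\item The modules $N(e,V)=\Bbbk\Lc(e)\otimes V$ list the simple $\Bbbk S$-modules, each isomorphism class occurring once.
\item The modules $P(e,V)=\Bbbk\Lt(e)\otimes\widehat{V}$ list the indecomposable projective $\Bbbk S$-modules, each isomorphism class occurring once, and $P(e,V)$ is the projective cover of $N(e,V)$.
\item If $|G_{e}|$ is invertible in $\Bbbk$, then $P(e,V)\simeq\Bbbk\Lt(e)\otimes V$.
\end{enumerate}
\end{thm}

\begin{proof}
The required set of projections exists by Lemma~\ref{lem:regular}. Since $\Lc(e)\subseteq\Lt(e)$, the bimodule $\Bbbk\Lc(e)$ is a quotient of $\Bbbk\Lt(e)$. Together with $\widehat{V}\to V$ this gives an epimorphism $P(e,V)\to N(e,V)$. Its target is simple by Theorem~\ref{thm:simple}, and its source is indecomposable projective by Theorem~\ref{thm:projective}, so it is a projective cover. The list in (2) is complete by Theorem~\ref{thm:projective}, and therefore so is the list in (1).

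Suppose that $N(e,V)\simeq N(e',V')$. Then $e'N(e,V)\neq0$, so $e'x\in\Lc(e)$ for some $x$, and $e\in Se'S$. By symmetry $e\mathrel{\Jc}e'$, so $e=e'$ and
\[
V\simeq eN(e,V)\simeq eN(e,V')\simeq V'.
\]
Thus there are no repetitions in (1), and hence none in (2). In case (3), Maschke's theorem gives $\widehat{V}\simeq V$.
\end{proof}

\begin{rem}
For left restriction semigroups, the dual of Theorem~\ref{thm:main} describes right modules. The hypothesis of Theorem~\ref{thm:projective} is self-dual. So, for every finite EI-Ehresmann semigroup, the indecomposable projective right modules are the modules $W\otimes\Bbbk\Rt(e)$ with $W$ an indecomposable projective right $\Bbbk G_{e}$-module. Their vector space duals are the indecomposable injective left modules.
\end{rem}

\section*{Appendix: EI-Ehresmann semigroups and their categories - a counterexample}

Nothing above depends on this appendix. Its purpose is to show that Theorem~\ref{thm:projective} covers semigroups for which there is no isomorphism $\Bbbk S\simeq\Bbbk\mathcal{C}$. Here $\mathcal{C}$ has object set $E$, each $s\in S$ is a morphism $s^{\ast}\to s^{+}$, and composition is the product of $S$. The algebra $\Bbbk\mathcal{C}$ has the morphisms as a basis, and the product of two morphisms that cannot be composed is zero.

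The binary relations on $\{1,2,3,4\}$, composed from right to left, form an Ehresmann semigroup in which $s^{\ast}$ and $s^{+}$ are the partial identities on the domain and the image of $s$. Let $S$ consist of the empty relation and the nine relations
\begin{gather*}
a=\id_{\{1\}},\qquad b=\id_{\{2\}},\qquad c=\id_{\{2,3\}},\qquad d=\id_{\{4\}},\\
y=\{1\to2,\ 1\to3\},\qquad y'=\{1\to2\},\\
x=\{2\to4,\ 3\to4\},\qquad x'=\{2\to4\},\qquad z=\{1\to4\}.
\end{gather*}
We have
\[
by=y',\qquad xb=x',\qquad xy=xy'=x'y=x'y'=z,
\]
and every other product of two elements is empty or equal to one of its factors. The set $S$ is also closed under $^{\ast}$ and $^{+}$, so it is an Ehresmann semigroup with $E=\{\varnothing,a,b,c,d\}$. The non-identity morphisms of $\mathcal{C}$ are
\[
y'\colon a\to b,\quad y\colon a\to c,\quad x'\colon b\to d,\quad x\colon c\to d,\quad z\colon a\to d.
\]
So $\mathcal{C}$ is a commutative square together with an isolated object, and $S$ is EI-Ehresmann with trivial groups $G_{e}$.

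Every indecomposable projective $\Bbbk\mathcal{C}$-module has exactly one simple submodule. Indeed, such a module is spanned by the morphisms with a given domain $e$. For $e=\varnothing$ it is one-dimensional. Otherwise these morphisms have distinct ranges, each admitting a morphism to $d$, so every nonzero submodule contains the unique morphism $e\to d$.

On the other hand, Theorem~\ref{thm:projective} shows that $\Bbbk\Lt(a)$, with basis $a,y,y',z$, is an indecomposable projective $\Bbbk S$-module. In this module $z$ is fixed by $d$ and annihilated by all other elements of $S$, while $y-y'$ is fixed by $c$ and annihilated by all other elements of $S$. So $\Bbbk z$ and $\Bbbk(y-y')$ are two distinct simple submodules. Therefore $\Bbbk S\not\simeq\Bbbk\mathcal{C}$ over every field $\Bbbk$.

\end{document}
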